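\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE Rotational symmetry of stable constant mean curvature hypersurfaces in slabs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.7cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Let $M$ be $\R^n$, $\Hy^n$ or $\Sp^n$, $n\geq2$. We prove that every stable immersed constant mean curvature (CMC) hypersurface with free boundary in a slab $M\times[0,l]$ is embedded and rotationally invariant. This removes the embeddedness hypothesis from a theorem of Souam, extends it from the hemisphere to the whole sphere, and confirms an expectation of Ainouz and Souam. For $n\geq3$ we prove rotational symmetry for arbitrary contact angles, and also for closed hypersurfaces, in every warped product with fibre $M$. Over a surface of Gaussian curvature at least $\kappa$, we show that a stable free boundary surface of mean curvature $H$, with $4H^2+\kappa>0$, can join the two sides of a slab only if $l\leq\pi/\sqrt{4H^2+\kappa}$. This bound is optimal.

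\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} constant mean curvature, free boundary, capillary hypersurfaces, stability, rotational symmetry.

\vspace*{0.2cm}
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 53A10, 53C42, 49Q10, 76B45.}
\end{quote}

\section{Introduction}

A CMC hypersurface in a Riemannian domain is called capillary if it meets the boundary of the domain at a constant angle, and it has free boundary if this angle is $\pi/2$. These hypersurfaces are the equilibria of an energy under a volume constraint, and the stable ones are those that minimize it to second order. Stable immersed capillary hypersurfaces have been classified, with no further assumption, in balls of space forms by Wang and Xia \cite{WX} and in Euclidean half-spaces by Souam \cite{S3}.

Our subject is the corresponding problem in a slab $M\times[0,l]$. For $M=\R^n$, embedded capillary hypersurfaces are rotational by Alexandrov reflection \cite{W1}, whereas immersed ones need not be \cite{W2}. The stability of the rotational free boundary examples was analysed in \cite{At,Vo,PR,KM}. Ainouz and Souam \cite{AS} proved that a stable free boundary hypersurface joining the two sides of a Euclidean slab is rotational \emph{provided that each component of its boundary is embedded}. They noted that for $n=2$ the proviso is unnecessary, by work of Ros \cite{Ro}, and they expected it to be unnecessary in all dimensions \cite[Section 4]{AS}. Souam \cite[Theorem 3.5]{S2} then showed that, for any $M$, such a hypersurface is a cylinder or a local vertical graph. Under the same proviso he deduced rotational symmetry when $M$ is $\R^n$, $\Hy^n$ or a hemisphere.

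Our main result (Theorem \ref{thm:main}) is that no proviso is needed: \emph{if $M$ is $\R^n$, $\Hy^n$ or the whole sphere $\Sp^n$, with $n\geq2$, then every stable immersed CMC hypersurface with free boundary in $M\times[0,l]$ is embedded and rotationally invariant.} Alexandrov reflection is not available for immersions, and we replace it by two different arguments according to the dimension.

For $n\geq3$ the argument gives much more (Theorem \ref{thm:warped}). It applies to every warped product $B\times_fM$ and to arbitrary contact angles. It covers, for instance, liquid bridges between parallel hyperplanes, parallel horospheres or concentric spheres. The analogous statements in \cite[Theorem 3.1]{AS} and \cite[Theorem 4.1]{S2} concern surfaces of genus zero. It also answers, for $n\geq3$, a question of \cite{S3} on locally constant contact angles with a hyperplane (Corollary \ref{cor:half}). We sum the second variation over the conformal vector fields of the spheres centred on an axis, and we choose the axis so that all these variations preserve volume. Averaging over conformal fields is the method of Lawson and Simons \cite{LS}, see also Xin \cite{Xi}. The choice of the axis is in the spirit of Hersch's balancing \cite{He}, and a centre of mass condition plays a similar role in the work of Li and Xiong \cite{LX} on the ball.

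For $n=2$ this sum has the wrong sign. We use instead the idea, from the genus zero theorems of \cite{AS,S2}, of counting the nodal domains of an infinitesimal rotation about the centre of a circumscribed circle. The new point is that, for a local graph, the Poincar\'e--Hopf formula produces just enough zeros on the boundary to cancel the contribution of the genus. In particular we do not use harmonic vector fields, which are the tool of \cite{Ro,TU} for bounding the genus of stable surfaces.

When $M$ is any surface of curvature at least $\kappa>0$, it is shown in \cite[Theorem 3.7]{S2} that a stable free boundary surface can join the two sides of the slab only if $l<4\pi/\sqrt{3\kappa}$. We obtain the optimal condition $l\leq\pi/\sqrt\kappa$, and in fact the optimal condition for each value of the mean curvature (Theorem \ref{thm:width}).

Finally, in Section \ref{sec:closed}, we show that the closed stable CMC hypersurfaces of $\Hy^n\times\R$ and $\Sp^n\times\R$, $n\geq3$, are rotational spheres or slices. In dimension $n=2$ our symmetry result is limited to the free boundary case. We do not settle the case of capillary surfaces of positive genus with other contact angles, nor that of closed surfaces in $\Hy^2\times\R$.

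\section{Preliminaries}

Throughout, $\Sigma$ is a compact connected manifold and $\psi:\Sigma\to W$ is a smooth two-sided CMC immersion of codimension one in a Riemannian manifold. We write $N$ for its unit normal, $\sigma$ for its second fundamental form, $H$ for the average of its principal curvatures and $\nu$ for the exterior conormal of $\partial\Sigma$. The gradients on $\Sigma$ and $W$ are $\nabla$ and $\overline\nabla$.

We call $\psi$ \emph{capillary} if each component of $\partial\Sigma$ is mapped into a given hypersurface of $W$, called a wall, which it meets at a constant angle $\theta\in(0,\pi)$. The angle may depend on the component. In Sections 2 and 3 we allow $\partial\Sigma$ to be empty. The index form is
\[
\I(\phi,\chi)=\int_\Sigma\Big(\langle\nabla\phi,\nabla\chi\rangle-(|\sigma|^2+\mathrm{Ric}(N))\phi\chi\Big)-\int_{\partial\Sigma}q\,\phi\chi,\qquad \phi,\chi\in H^1(\Sigma),
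\]
with $q=\mathrm{II}(\bar\nu,\bar\nu)/\sin\theta+\cot\theta\,\sigma(\nu,\nu)$. Here $\mathrm{II}$ is the second fundamental form of the wall and $\bar\nu$ is the unit normal of $\partial\Sigma$ in the wall, with the conventions of \cite[Section 2]{AS}. We put $L=\Delta+|\sigma|^2+\mathrm{Ric}(N)$.

The immersion is \emph{stable} if $\I(\phi,\phi)\geq0$ whenever $\int_\Sigma\phi=0$. In that case a function $\phi\in H^1(\Sigma)$ with $\int_\Sigma\phi=0$ and $\I(\phi,\phi)=0$ is a constrained minimizer. It is therefore smooth and satisfies
\begin{equation}\label{eq:EL}
L\phi=\text{constant on }\Sigma,\qquad \partial_\nu\phi=q\phi\ \text{ on }\partial\Sigma.
\end{equation}

We call a smooth function $u$ \emph{null} if $Lu=0$ and $\partial_\nu u=qu$, that is, if $\I(u,\phi)=0$ for every $\phi\in H^1(\Sigma)$. If $X$ is a Killing field tangent to the walls, its flow preserves the mean curvature and the contact angles, and so $\langle X,N\rangle$ is null (cf. \cite{AS,S2}).

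\begin{lemma}\label{lem:product}
If $u,u'$ are null and $\phi,\chi$ are smooth, then
\begin{equation}\label{eq:product}
\I(\phi u,\chi u')+\I(\phi u',\chi u)=2\int_\Sigma uu'\langle\nabla\phi,\nabla\chi\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Expanding the gradients gives $\I(\phi u,\chi u)=\I(u,\phi\chi u)+\int_\Sigma u^2\langle\nabla\phi,\nabla\chi\rangle$, and the first term on the right vanishes. Now polarize in $u$.
\end{proof}

The next lemma is Courant's argument, in the form used in \cite{AS,S2}. The nodal domains of $u$ are the components of $\{u\neq0\}$.

\begin{lemma}\label{lem:nodal}
If $\psi$ is stable, a null function has at most two nodal domains.
\end{lemma}

\begin{proof}
Let $D_1,D_2,D_3$ be distinct nodal domains of a null function $u$. Let $u_i$ be equal to $u$ on $D_i$ and to $0$ elsewhere. Then $\I(u_i,u_i)=\I(u,u_i)=0$ and $\I(u_1,u_2)=0$. Some nontrivial combination $\phi$ of $u_1$ and $u_2$ has zero mean, and hence satisfies \eqref{eq:EL}. As $\phi$ vanishes on $D_3$, we have $L\phi=0$. Unique continuation \cite{Ar} gives $\phi\equiv0$, a contradiction.
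\end{proof}

In the rest of this section and in Section 3, $M$ is $\R^n$, $\Hy^n$ or $\Sp^n$, $n\geq2$, and accordingly $S(r)$ is $r$, $\sinh r$ or $\sin r$. The ambient space is $W=B\times_fM$, with metric $g_B+f^2g_M$, where $B$ is any Riemannian manifold and $f$ is a smooth positive function on $B$. The walls are of the form $B'\times M$, with $B'$ a hypersurface of $B$. When $B$ is an interval, with coordinate $t$, they are slices $\{t\}\times M$. We do not require $\psi(\Sigma)$ to stay on one side of a wall. Functions and vector fields on $M$ are regarded as defined on $W$. Killing fields of $M$ are then Killing fields of $W$ tangent to the walls.

Given $o\in M$, write the points of $M$ as $\exp_o(r\omega)$, where $\omega=(\omega_1,\dots,\omega_n)$ is a unit vector of $T_oM\cong\R^n$. Thus $g_M=dr^2+S(r)^2|d\omega|^2$. The \emph{axis} is the set $\{S(r)=0\}\subset W$. It is $B\times\{o\}$, or $B\times\{o,-o\}$ in the spherical case.

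We call $\psi$ \emph{rotational about $o$} if every Killing field of $M$ that vanishes at $o$ is everywhere tangent to $\psi$. These fields then induce vector fields on $\Sigma$ tangent to $\partial\Sigma$. Their flows generate a group $G$ of isometries of $\Sigma$ covering the action of $SO(n)$. In particular $\psi(\Sigma)$ is invariant under the rotations about $o$.

\begin{lemma}\label{lem:profile}
Let $B$ be an interval, and let $\psi$ be stable and rotational about $o$. Then $\psi$ is an embedding. Its image is either a slice $\{t\}\times\Sp^n$ or a set
\begin{equation}\label{eq:profile}
\{(t,x):\ a\leq t\leq b,\ r(x)=\varrho(t)\},\qquad a<b.
\end{equation}
In the second case $\varrho$ is continuous, and smooth wherever $S(\varrho)>0$. Each of the levels $t=a$ and $t=b$ is a boundary component or a point of the axis, and the other levels meet neither the boundary nor the axis.
\end{lemma}

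\begin{proof}
A point of $\Sigma$ mapped to the axis is fixed by $G$. Its tangent hyperplane is therefore invariant under rotations, so $N=\pm\partial_t$ there. Such points are isolated, and they are interior because $\theta\in(0,\pi)$. Let $\Sigma^*$ be their complement. The map $\omega$ restricts to a covering of $\Sp^{n-1}$ on each $G$-orbit in $\Sigma^*$.

On $\Sigma^*$ the normal is a combination of $\partial_t$ and $\partial_r$. So the $G$-invariant function $\zeta=\langle\partial_r,N\rangle$ vanishes exactly where $\nabla t=0$. If $\zeta\equiv0$, then $t$ is constant, $\partial\Sigma$ is empty and $\Sigma$ covers a slice. In that case $M=\Sp^n$ and the covering is trivial.

Suppose that $\zeta\not\equiv0$. Let $X$ be a Killing field of $M$ whose value at $o$ is the first basis vector. Since $g_M(X,\gamma')$ is constant along each geodesic $\gamma$, we have $dr(X)=\omega_1$. Hence the null function $u=\langle X,N\rangle$ equals $\zeta\omega_1$ on $\Sigma^*$, and it vanishes on the axis. Each component of $\{\zeta\neq0\}$ is $G$-invariant and so contains at least two nodal domains of $u$. By Lemma \ref{lem:nodal}, $\{\zeta\neq0\}$ is connected, and we may assume $\zeta\geq0$.

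If $\zeta$ vanished on an interior orbit, $u$ would have an interior zero near which $u\geq0$. The strong maximum principle and unique continuation exclude this. Also $\zeta\neq0$ on $\partial\Sigma$, since $\theta\in(0,\pi)$. Therefore $\Sigma^*$ is connected and $\nabla t$ has no zeros on it.

The field $\nabla t$ is $G$-invariant and orthogonal to the orbits. The sets swept out by its maximal integral curves under $G$ are open and partition $\Sigma^*$, so there is only one of them. It follows that $\Sigma^*\cong J\times O$, where $O$ is an orbit, $J=t(\Sigma^*)$ is an interval, and $\omega$ is constant along the factor $J$. The number of nodal domains of $u$ is twice the degree of $\omega:O\to\Sp^{n-1}$, so this degree is one. Thus $(t,\omega):\Sigma^*\to J\times\Sp^{n-1}$ is a diffeomorphism, and $r$ is a smooth function of $t\in J$. The endpoints of $J$ that belong to $J$ correspond to the components of $\partial\Sigma$. The others correspond to the ends of $\Sigma^*$, that is, to the points of $\Sigma\setminus\Sigma^*$. The lemma follows.
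\end{proof}

\section{Stable capillary hypersurfaces in warped products}

We use two families of deformations. The first is attached to a point $o\in M$. For $a\in T_oM$ define a vector field $Y^o_a$ on $M$ by
\[
dr(Y^o_a)=0,\qquad d\omega(Y^o_a)=a-\langle a,\omega\rangle\omega,
\]
and by $Y_a^o=0$ where $S(r)=0$. It is a conformal field on each sphere centred at $o$. Its length in $M$ is at most $S(r)|a|$, so $Y^o_a(x)$ is continuous in $(o,a,x)$. Let $Y_1,\dots,Y_n$ correspond to an orthonormal basis of $T_oM$, and put
\[
w_i=\langle Y_i,N\rangle .
\]

The second family exists when $M$ is $\R^n$ or $\Hy^n$. Given a unit speed geodesic $\gamma$, there are global coordinates $(z,x_1,\dots,x_{n-1})$ in which
\[
\gamma(z)=(z,0),\qquad g_M=dz^2+\mu(z)^2|dx|^2,
\]
with $\mu=1$ or $\mu=e^{-z}$, respectively. We put $D_\gamma=\sum_ix_i\partial_{x_i}$ and $p=\langle D_\gamma,N\rangle$.

\begin{proposition}\label{prop:identities}
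Let $\psi:\Sigma\to B\times_fM$ be a capillary immersion.

(i) Off the axis, let $\eta$ be the length of the projection of $N$ on the span of the $Y_i$. Then $w_i\in H^1(\Sigma)$ and
\begin{equation}\label{eq:sphere}
\sum_{i=1}^n\I(w_i,w_i)=-\int_\Sigma\eta^2(n-3+\eta^2).
\end{equation}

(ii) If $M$ is $\R^n$ or $\Hy^n$, let $\eta_\gamma$ be the length of the projection of $N$ on the span of the $\partial_{x_i}$. Then
\begin{equation}\label{eq:flat}
\I(p,p)=-\int_\Sigma\eta_\gamma^2(n-3+\eta_\gamma^2).
\end{equation}
\end{proposition}

\begin{proof}
(i) The fields $\omega_iY_j-\omega_jY_i$ are the infinitesimal rotations about $o$. Hence the functions
\[
u_{ij}=\omega_iw_j-\omega_jw_i
\]
are smooth and null. From $\sum\omega_i^2=1$ and $\sum\omega_iw_i=0$ we get, writing $|w|^2=\sum w_i^2$,
\begin{equation}\label{eq:algebra}
w_k=\sum_i\omega_iu_{ik},\qquad \sum_{j,k}u_{jk}^2=2|w|^2,\qquad \omega_iu_{jk}=\omega_ju_{ik}-\omega_ku_{ij}.
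\end{equation}

We first check that \eqref{eq:product} holds with $\phi,\chi$ among the $\omega_i$ and $u,u'$ among the $u_{jk}$, although $\omega$ is singular on the axis. The map $y=S(r)\omega$ is smooth on $M$. Put $\omega_i^\varepsilon=y_i/\sqrt{|y|^2+\varepsilon^2}$. On $\Sigma$ we have $|\nabla\omega_i^\varepsilon|\leq C/|y|$ and $|u_{jk}|\leq C|y|$, with $C$ independent of $\varepsilon$. The axis has codimension $n\geq2$ in $W$, so its preimage has measure zero in $\Sigma$. By dominated convergence, $\omega_i^\varepsilon u_{jk}\to\omega_iu_{jk}$ in $H^1(\Sigma)$ and both sides of \eqref{eq:product} pass to the limit. In particular $w_k\in H^1(\Sigma)$.

Set $P=\sum_{i,j,k}\I(\omega_iu_{jk},\omega_ju_{ik})$. By \eqref{eq:product},
\[
\sum_k\I(w_k,w_k)=\sum_{i,j,k}\I(\omega_iu_{ik},\omega_ju_{jk})=2\int_\Sigma\sum_k\Big|\sum_iu_{ik}\nabla\omega_i\Big|^2-P.
\]
The last relation in \eqref{eq:algebra} and the skew symmetry of $u_{jk}$ give
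\[
\sum_{i,j,k}\I(\omega_iu_{jk},\omega_iu_{jk})=P+\sum_{i,j,k}\I(\omega_iu_{kj},\omega_ku_{ij})=2P.
\]
By \eqref{eq:product} and \eqref{eq:algebra}, the left-hand side is $2\int_\Sigma|w|^2\sum_i|\nabla\omega_i|^2$. Moreover $\sum_i\omega_i\nabla\omega_i=0$, so $\sum_iu_{ik}\nabla\omega_i=-\omega_k\sum_iw_i\nabla\omega_i$. Therefore
\begin{equation}\label{eq:middle}
\sum_k\I(w_k,w_k)=\int_\Sigma\Big(2\Big|\sum_iw_i\nabla\omega_i\Big|^2-|w|^2\sum_i|\nabla\omega_i|^2\Big).
\end{equation}

Let $\rho=fS(r)$. Then $\overline\nabla\omega_i=\rho^{-2}Y_i$, and $\rho^{-2}\sum_i\langle Y_i,\cdot\rangle Y_i$ is the orthogonal projection on the $(n-1)$-dimensional span of the $Y_i$. If $E$ is the projection of $N$, so that $|E|^2=\langle E,N\rangle=\eta^2$, we obtain
\begin{equation}\label{eq:pointwise}
|w|^2=\rho^2\eta^2,\qquad \sum_iw_i\nabla\omega_i=E-\eta^2N,\qquad \sum_i|\nabla\omega_i|^2=\frac{n-1-\eta^2}{\rho^2}.
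\end{equation}
The integrand in \eqref{eq:middle} is thus $2(\eta^2-\eta^4)-\eta^2(n-1-\eta^2)$, which proves \eqref{eq:sphere}.

(ii) The fields $\partial_{x_i}$ and $x_i\partial_{x_k}-x_k\partial_{x_i}$ are Killing. So $p_i=\langle\partial_{x_i},N\rangle$ and $x_ip_k-x_kp_i$ are null, and
\[
\I(x_ip_k,x_kp_i)=\I(x_ip_k,x_ip_k)=\int_\Sigma p_k^2|\nabla x_i|^2.
\]
Since $p=\sum x_ip_i$, formula \eqref{eq:product} gives
\[
\I(p,p)=\sum_{i,k}\I(x_ip_i,x_kp_k)=\int_\Sigma\Big(2\Big|\sum_ip_i\nabla x_i\Big|^2-\sum_kp_k^2\sum_i|\nabla x_i|^2\Big).
\]
The fields $\partial_{x_i}$ are orthogonal and of length $f\mu$. Hence \eqref{eq:pointwise} holds with $p_i$, $x_i$, $f\mu$, $\eta_\gamma$ in place of $w_i$, $\omega_i$, $\rho$, $\eta$, and with $E$ the projection of $N$ on their span. This proves \eqref{eq:flat}.
\end{proof}

\begin{theorem}\label{thm:warped}
Let $M$ be $\R^n$, $\Hy^n$ or $\Sp^n$, with $n\geq3$. Let $\psi:\Sigma\to B\times_fM$ be a stable capillary immersion with arbitrary contact angles, or a stable CMC immersion of a closed manifold. Then $\psi$ is rotational about some point $o\in M$. If $B$ is an interval, then $\psi$ is moreover an embedding, and its image is a slice or has the form \eqref{eq:profile}.
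\end{theorem}

\begin{proof}
Define a continuous vector field $V$ on $M$ by
\[
g_M(V(o),a)=\int_\Sigma\langle Y^o_a,N\rangle,\qquad a\in T_oM.
\]
It is enough to find a zero $o$ of $V$. Indeed, all the $w_i$ attached to such a point have zero mean, so the left-hand side of \eqref{eq:sphere} is nonnegative. As $n\geq3$, this forces $\eta\equiv0$. Then all the $u_{ij}$ vanish and $\psi$ is rotational about $o$. The last assertion follows from Lemma \ref{lem:profile}.

Suppose first that $M=\Sp^n\subset\R^{n+1}$. Identify both $T_oM$ and $T_{-o}M$ with $o^\perp$. Replacing $o$ by $-o$ changes $(r,\omega)$ into $(\pi-r,\omega)$, so $Y^{-o}_a=Y^o_a$ and $V(-o)=V(o)$. If $V$ had no zero, $V/|V|:\Sp^n\to\Sp^n$ would factor through the projective space and would have even degree. But $V(o)\perp o$, so this map would also be homotopic to the identity. Hence $V$ has a zero.

Suppose now that $M$ is $\R^n$ or $\Hy^n$. Fix $o_0\in M$. For a unit vector $e\in T_{o_0}M$, let $\gamma=\gamma_e$ be the geodesic with $\gamma'(0)=e$, and put
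\[
m(e)=\int_\Sigma\langle D_\gamma,N\rangle.
\]
If $m(e)=0$, stability and \eqref{eq:flat} give $\eta_\gamma\equiv0$. Then $\partial_{x_1}$ is tangent to $\Sigma$ and to $\partial\Sigma$, and its flow preserves the compact set $\psi(\Sigma)$, which is impossible. So the continuous function $m$ has no zeros on the unit sphere of $T_{o_0}M$, and it has a constant sign.

Take $o=\gamma(R)$ and $a=\gamma'(R)$. We claim that $Y^o_a\to D_\gamma$ uniformly on compact subsets of $M$ as $R\to+\infty$. Both fields vanish on $\gamma$. At a point $x$ at distance $\delta>0$ from $\gamma$, both are tangent to the totally geodesic plane containing $\gamma$ and $x$. Both have length $S(\delta)$ in $M$. Indeed $\mu(z)(\sum x_i^2)^{1/2}=S(\delta)$, and $S(r)\sqrt{1-\langle a,\omega\rangle^2}=S(\delta)$ by the law of sines. For $x$ in a fixed compact set and $R$ large we have $\langle a,\omega\rangle<0$, and then both fields point away from $\gamma$. Finally, $Y^o_a$ is orthogonal to $\partial_r$, $D_\gamma$ is orthogonal to $\partial_z$, and $\partial_r\to-\partial_z$ uniformly on compact sets. This proves the claim.

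The convergence is also uniform in $e$, because the rotations about $o_0$ act transitively on unit vectors. Hence
\[
g_M\big(V(\gamma_e(R)),\gamma_e'(R)\big)\longrightarrow m(e)\qquad\text{uniformly in }e.
\]
So, along the boundary of a large ball centred at $o_0$, the field $V$ points everywhere outwards or everywhere inwards. By Brouwer's theorem it vanishes in the ball.
\end{proof}

With $B=\R$ and $f=1$, the theorem applies to slabs of $M\times\R$. For $M=\R^n$, $n\geq3$, it says that a stable liquid bridge between two parallel hyperplanes is an embedded piece of a Delaunay hypersurface, whatever its two contact angles. Since $\Hy^{n+1}=\R\times_{e^{-t}}\R^n$, it also applies between two parallel horospheres. With $M=\Sp^n$ and $f(t)=t$, $\sinh t$ or $\sin t$, it applies between two concentric spheres of a space form.

Souam \cite[Theorem 3.1]{S3} proved that a stable capillary hypersurface of $\R^{n+1}$ meeting a hyperplane at a single constant angle is a spherical cap. In the remark following that theorem he asked whether this remains true when the angle depends on the boundary component.

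\begin{corollary}\label{cor:half}
Let $\psi:\Sigma\to\R^{n+1}$, $n\geq3$, be a stable capillary immersion whose boundary is nonempty and lies in a hyperplane, with a constant contact angle along each component. Then $\psi(\Sigma)$ is a spherical cap.
\end{corollary}

\begin{proof}
Take the hyperplane as a slice of $\R\times\R^n$. By Theorem \ref{thm:warped} and Lemma \ref{lem:profile}, distinct boundary components lie in distinct slices. So $\partial\Sigma$ is connected and the theorem just quoted applies.
\end{proof}

\section{Stable CMC hypersurfaces with free boundary in a slab}

In this section $\psi:\Sigma\to M\times[0,l]$ is a CMC immersion with nonempty free boundary, so $q=0$. We write $\psi=(F,t)$ and $v=\langle\partial_t,N\rangle$. Then $Lv=0$, and $v=0$ on $\partial\Sigma$. The map $F$ is a local diffeomorphism wherever $v\neq0$. We say that $\psi$ \emph{joins the two sides} if both $M\times\{0\}$ and $M\times\{l\}$ contain boundary components.

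Reflection in these two slices extends $\psi$ to a $C^2$, hence smooth, CMC immersion of the double $\widetilde\Sigma$ into $M\times(\R/2l\mathbb Z)$. The following dichotomy is due to Souam \cite[Theorem 3.5]{S2}, and to Ainouz and Souam \cite{AS} for $M=\R^n$. We recall their argument, which does not require $\psi$ to join the two sides.

\begin{lemma}\label{lem:graph}
Let $M$ be any Riemannian manifold and let $\psi$ be stable. Then either $v\equiv0$ and $\psi$ is a cylinder over a closed CMC hypersurface of $M$, or, for a suitable choice of $N$, we have $v>0$ in the interior of $\Sigma$ and $\partial_\nu v<0$ on $\partial\Sigma$.
\end{lemma}

\begin{proof}
If $v\equiv0$, then $\partial_t$ is tangent to $\Sigma$ and its flow gives the product structure. Suppose that $v$ changes sign. Its positive and negative parts vanish on $\partial\Sigma$ and $Lv=0$, so $\I$ vanishes on their span. This span contains a function $\phi\not\equiv0$ of zero mean, which satisfies \eqref{eq:EL}. The constant there is zero, as $\phi$ is a multiple of $v$ on an open set. So $L\phi=0$, and $\phi=\partial_\nu\phi=0$ on $\partial\Sigma$. The extension of $\phi$ by zero to $\widetilde\Sigma$ contradicts unique continuation. Hence $v$ does not change sign, and we conclude by the strong maximum principle and Hopf's lemma.
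\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $M$ be $\R^n$, $\Hy^n$ or $\Sp^n$, with $n\geq2$, and let $\psi:\Sigma\to M\times[0,l]$ be a stable CMC immersion with free boundary. Then $\psi$ is an embedding and is rotational about some point $o\in M$. If $\psi$ joins the two sides, its image is either a tube over a geodesic sphere or the graph of a strictly monotone radial function over a geodesic annulus.
\end{theorem}

\begin{proof}
It suffices to show that $\psi$ is rotational. Lemma \ref{lem:profile} then shows that it is an embedding of the form \eqref{eq:profile}. If it joins the two sides, then $[a,b]=[0,l]$ and the image misses the axis. Since $v=\pm\varrho'/\sqrt{1+\varrho'^2}$, Lemma \ref{lem:graph} shows that $\varrho$ is constant or strictly monotone.

For $n\geq3$ we apply Theorem \ref{thm:warped}. Let $n=2$. Closed curves of constant geodesic curvature in $M$ are circles, so we may assume that the second alternative of Lemma \ref{lem:graph} holds.

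\medskip
\noindent\emph{Step 1. Choice of the axis.} We claim that, for some $o\in M$, at least three points of $\Sigma$ are global maxima or minima of $\mathrm{dist}(o,F(\cdot))$. This function is never constant, because $F$ is open on the interior of $\Sigma$. So it is enough to find two minima or two maxima.

If $F$ is not injective, take for $o$ a point with two preimages. If $F$ is injective, it is not onto, since $\Sigma$ is not homeomorphic to $M$. Choose then $o$ minimizing $\max_\Sigma\mathrm{dist}(o,F(\cdot))$. When $M=\Sp^2$ this minimum is less than $\pi$. If the maximum were attained at only one point, moving $o$ slightly towards the image of that point would decrease it. Hence there are two maxima, and the claim holds.

\medskip
Fix this $o$ and let $\varphi=\int_0^rS$. This is a smooth function on $M$. Its critical set $\mathcal P$ is $\{o\}$, or $\{o,-o\}$ on the sphere, and consists of global extrema. The infinitesimal rotation $X$ about $o$ is obtained by turning the gradient of $\varphi$ through a right angle. Put
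\[
u=\langle X,N\rangle,\qquad h=\varphi\circ F.
\]
Both extend to smooth functions on $\widetilde\Sigma$ that are even under the reflection. Along $\partial\Sigma$ the normal $N$ is horizontal and orthogonal to the boundary curve. So, if $s$ is the arclength of $\partial\Sigma$,
\begin{equation}\label{eq:boundary}
u=\pm\,\partial_sh\qquad\text{on }\partial\Sigma.
\end{equation}
We assume that $u\not\equiv0$ and derive a contradiction by estimating in two ways the number $Z$ of zeros of $u$ on $\partial\Sigma$.

We use the following coordinates near a boundary point, which we may suppose to lie at height $0$. Let $(s,\delta)$ be Fermi coordinates of $M$ along the boundary curve, with $s=0$ at the given point. Then $\widetilde\Sigma$ is locally a graph $\delta=\beta(s,t)$, where $\beta$ is even in $t$ and $\beta(s,0)=0$. The coordinates $(s,t)$ on $\widetilde\Sigma$ are orthonormal along $t=0$, and
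\begin{equation}\label{eq:fold}
F(s,t)=(s,\beta(s,t)),\qquad \beta_{tt}(s,0)=\pm\,\partial_\nu v\neq0.
\end{equation}
In particular the fibres of $F$ are discrete also at the boundary, and so they are finite.

\medskip
\noindent\emph{Step 2. We have $Z\leq4-2\chi(\Sigma)$.} Recall the local structure of a nontrivial solution of $Lu=0$ on a surface \cite{HW,Ch}. At each zero, the first nonzero Taylor polynomial is harmonic, of some degree $k\geq1$. Nearby, the zero set consists of $k$ regular arcs tangent to the zero lines of this polynomial.

We apply this on $\widetilde\Sigma$. At a zero on $\partial\Sigma$ the polynomial is even in $t$, so it is a nonzero multiple of $\mathrm{Re}(s+it)^k$. Hence this zero is isolated in $\partial\Sigma$, and $k$ nodal arcs enter $\Sigma$ from it. It follows that $Z$ is finite and that $\mathcal G=\partial\Sigma\cup u^{-1}(0)$ is a finite graph in $\Sigma$, after a vertex is placed on each closed curve that has none. All its vertices have degree at least $2$, and the $Z$ boundary zeros have degree at least $3$. Thus
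\[
\chi(\mathcal G)=\sum_{\text{vertices}}\Big(1-\frac{\deg}{2}\Big)\leq-\frac Z2.
\]
By Lemma \ref{lem:nodal}, $\Sigma\setminus\mathcal G$ has at most two components. Each is a connected noncompact surface, so its Euler characteristic is at most $1$. Therefore $\chi(\Sigma)\leq2-Z/2$.

\medskip
\noindent\emph{Step 3. We have $Z\geq6-2\chi(\Sigma)$.} We list the critical points of $h$ on $\widetilde\Sigma$. In the interior of $\Sigma$ the map $F$ is a local diffeomorphism, so the critical points are those of $F^{-1}(\mathcal P)$. There are finitely many, say $j$, and the reflected copy of $\Sigma$ contains $j$ more. All are global extrema. On $\partial\Sigma$ we have $h_t=0$ by evenness, so by \eqref{eq:boundary} the critical points are the $Z$ zeros of $u$. Thus all critical points are isolated, and $\nabla h$ has index $1$ at each global extremum.

Consider a critical point on $\partial\Sigma$ that is not a global extremum. Its image is not in $\mathcal P$, so the gradient of $\varphi$ is nonzero there and normal to the boundary curve. By \eqref{eq:fold}, $h_{tt}=\varphi_\delta\,\beta_{tt}\neq0$ at this point. Hence $h_t=t\,c(s,t)$ nearby, with $c\neq0$. For $0\leq\lambda\leq1$ the fields
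\[
\big(h_s(s,\lambda t),\ t\,c(\lambda s,\lambda t)\big)
\]
vanish only at the origin in a fixed small disc. So the index of $\nabla h$ is that of $(h_s(s,0),\,c(0,0)t)$. This is a product of two one-dimensional local degrees, and it is at least $-1$.

Let $j'$ be the number of global extrema of $h$ that lie on $\partial\Sigma$. By Step 1, $j+j'\geq3$. The Poincar\'e--Hopf theorem gives
\[
2\chi(\Sigma)=\chi(\widetilde\Sigma)\geq2j+j'-(Z-j')\geq6-Z.
\]

Steps 2 and 3 are incompatible. Hence $u\equiv0$, that is, $\psi$ is rotational about $o$.
\end{proof}

Theorem \ref{thm:main} reduces the classification to the stability of tubes and of rotational graphs. By \cite[Corollary 3.4]{S2}, the tube of radius $\varrho$ is stable exactly when $\pi S(\varrho)\geq\sqrt{n-1}\,l$. The graphs cannot be dropped from the statement, since some unduloids in $\R^n\times[0,l]$ are stable for $n\geq9$ \cite{PR}; see also \cite{KM}.

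We turn to the width of the slab when $M$ is a surface of variable curvature.

\begin{theorem}\label{thm:width}
Let $M$ be an oriented Riemannian surface of Gaussian curvature $K\geq\kappa$, $\kappa\in\R$. Let $\psi:\Sigma\to M\times[0,l]$ be a stable free boundary immersion joining the two sides, of constant mean curvature $H$ with $4H^2+\kappa>0$. Then
\begin{equation}\label{eq:width}
l\leq\frac{\pi}{\sqrt{4H^2+\kappa}}.
\end{equation}
If equality holds, $\psi$ is a cylinder over a closed curve along which $K=\kappa$. In particular, if $\kappa>0$ then $l\leq\pi/\sqrt\kappa$.
\end{theorem}

\begin{proof}
If $\psi$ is a cylinder, we test stability with $\cos(\pi t/l)$, as in \cite{S2}. This gives
\[
\int_\Sigma\Big(\frac{\pi^2}{l^2}-4H^2-K\circ F\Big)\cos^2\frac{\pi t}{l}\geq0,
\]
and the statement follows in this case. By Lemma \ref{lem:graph}, it remains to prove that \eqref{eq:width} is strict when $v>0$ in the interior of $\Sigma$.

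Let $g$ be the induced metric, and consider on the interior of $\Sigma$ the metric
\[
\hat g=v^2g+dt^2.
\]
We claim that its curvature is $4H^2+K\circ F$. (For constant $K$, it is the pull-back of the base metric by the sister minimal surface of Daniel \cite{Da}. We do not use this fact.)

Put $\lambda=|\nabla t|=\sqrt{1-v^2}$. On an open set where $\lambda=0$ we have $H=0$ and $\hat g=F^*g_M$, and the claim is clear. By continuity it is enough to prove it where $\lambda>0$. There we take a positive $g$-orthonormal frame $e_1=\nabla t/\lambda$, $e_2$, with dual coframe $\alpha_1,\alpha_2$ and area form $\Omega=\alpha_1\wedge\alpha_2$. Since $\partial_t$ is parallel, $\nabla^2t=v\sigma$ and $dv=-\sigma(\nabla t,\cdot)$. With $\tau=(\sigma_{12}\alpha_1+\sigma_{22}\alpha_2)/\lambda$, the connection form $\langle\nabla e_1,e_2\rangle$ is $v\tau$, and so
\[
d\alpha_1=v\tau\wedge\alpha_2,\qquad d\alpha_2=-v\tau\wedge\alpha_1,\qquad dv=-\lambda(\sigma_{11}\alpha_1+\sigma_{12}\alpha_2).
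\]
Using $\lambda^2+v^2=1$ and $\sigma_{11}+\sigma_{22}=2H$, we deduce
\[
d(v\alpha_1)=\frac{\sigma_{12}}{\lambda}\,\Omega=\tau\wedge\alpha_2,\qquad
d(v\alpha_2)=\Big(\frac{\sigma_{22}}{\lambda}-2H\lambda\Big)\Omega=-\hat\tau\wedge\alpha_1,
\]
where $\hat\tau=\tau-2H\lambda\alpha_2$. Now $(v\alpha_1,\alpha_2)$ is an orthonormal coframe for $F^*g_M=g-dt^2$, and these equations show that its connection form is $\tau$. Hence $d\tau=-(K\circ F)\,v\Omega$. Likewise $(\alpha_1,v\alpha_2)$ is an orthonormal coframe for $\hat g$, with connection form $\hat\tau$ and area form $v\Omega$. Finally $d(\lambda\alpha_2)=(\Delta t)\Omega=2Hv\,\Omega$. So $d\hat\tau=-(K\circ F+4H^2)\,v\Omega$, which proves the claim.

For small $\varepsilon>0$, remove from $\Sigma$ the open collar of $g$-width $\varepsilon$ around $\partial\Sigma$. What remains is a compact connected surface with boundary $C_0\cup C_l$, where $t\leq\varepsilon$ on $C_0$ and $t\geq l-\varepsilon$ on $C_l$. Take in it a $\hat g$-shortest path from $C_0$ to $C_l$, of length $\ell_\varepsilon$. This path touches the boundary only at its ends, so every interior subarc is a minimizing geodesic. The second variation argument of Bonnet and Myers gives $\ell_\varepsilon\leq\pi/\sqrt{4H^2+\kappa}$.

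On the other hand, the $\hat g$-norm of $dt$ is $\lambda\leq1$. The compact set $\{l/3\leq t\leq2l/3\}$ lies in the interior of $\Sigma$, so $\lambda\leq\lambda_0$ on it for some $\lambda_0\in(0,1)$. Therefore
\[
\ell_\varepsilon\geq l-2\varepsilon+\Big(\frac1{\lambda_0}-1\Big)\frac l3.
\]
Letting $\varepsilon\to0$, we obtain the strict inequality.
\end{proof}

The bound \eqref{eq:width} is attained for every pair $(H,\kappa)$ with $4H^2+\kappa>0$. By scaling we may take $M=\R^2$, $\Hy^2$ or $\Sp^2$. The tube of radius $\varrho$ satisfies $4H^2+\kappa=S(\varrho)^{-2}$, and it is stable for $l\leq\pi S(\varrho)$ by \cite[Corollary 3.4]{S2}. In particular the cylinder over a great circle shows that $\pi/\sqrt\kappa$ cannot be lowered.

\section{Stable closed CMC hypersurfaces in products}\label{sec:closed}

Theorem \ref{thm:warped} does not require a boundary. So, for $n\geq3$, a closed stable CMC hypersurface in the product of $\R^n$, $\Hy^n$ or $\Sp^n$ with any Riemannian manifold, for example a circle or a flat torus, is invariant under the rotations about a point of the first factor. When the second factor is a line we obtain the following description.

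\begin{corollary}
Let $\psi$ be a stable two-sided CMC immersion of a closed connected manifold in $\Hy^n\times\R$ or $\Sp^n\times\R$, $n\geq3$. Then $\psi$ is an embedding, and its image is a rotational sphere or a slice $\Sp^n\times\{t\}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:warped} with $B=\R$ and $f=1$. If the image is not a slice, it has the form \eqref{eq:profile}. As there is no boundary, both extreme levels are points of the axis, and the image is a sphere.
\end{proof}

The stability of these spheres is studied by de Lima, Elbert and Nelli \cite{LEN}. For $n=2$ the corresponding statement was proved by Souam \cite{S1} in $\Sp^2\times\R$, and in $\Hy^2\times\R$ under the assumption $H\geq1/\sqrt2$.

\end{document}
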